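\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ob}{Observation}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\diam}{diam}
\begin{document}

\title{\bf On the diameter of the proper power graph of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The proper power graph $\mathcal P^*_G$ of a finite group $G$ joins two nonidentity elements when one is a power of the other. We first reduce distances in $\mathcal P^*_G$ to the atoms of the poset of cyclic subgroups. Then we show that, up to conjugacy, atoms in one component are at bounded distance. Finally, we prove that an absolute constant bounds the diameter of every connected proper power graph. Connectedness is essential: a component can have arbitrarily large diameter, even when $G$ is metabelian with trivial center. Both results also hold for the enhanced power graph with the identity deleted.
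\end{abstract}

\section{Introduction}
All groups and graphs in this paper are finite, and graphs are simple and undirected. We write $Z_n$ for the cyclic group of order $n$ and $F(G)$ for the Fitting subgroup of a group $G$. For a prime $r$, we write $m_r(G)$ for the largest $m$ such that $G$ contains $Z_r^m$.

Let $G$ be a nontrivial group. Two elements are adjacent in the {\em power graph} $\mathcal P_G$ if one is a power of the other \cite{cha,kel}, and in the {\em enhanced power graph} if they generate a cyclic group \cite{aal}. The identity dominates both graphs. Deleting it gives the {\em proper power graph} $\mathcal P^*_G$ and the {\em cyclic graph} $\Delta_G$, respectively. See \cite{cam,kum} for surveys. Feng, Ma and Wang \cite{fmw} showed that $\mathcal P_G$ is a blow-up of the comparability graph of the poset of cyclic subgroups of $G$. This description is our starting point.

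For commuting graphs, the basic questions on the diameter have been answered. Iranmanesh and Jafarzadeh \cite{ij} conjectured that connected commuting graphs have bounded diameter, and Giudici and Parker \cite{gp} disproved this. For groups with trivial center, Parker \cite{par} obtained the bound $8$ in the solvable case, and Morgan and Parker \cite{mp} showed that every component has diameter at most $10$. Burness, Lucchini and Nemmi \cite[Section 7]{bln} considered the graph that joins two elements when they generate a group in a given family, with the dominating vertices deleted. They asked whether its components have bounded diameter, either for all groups or for those in which only the identity is dominating.

For $\mathcal P^*_G$ and $\Delta_G$, the bounds known to us concern special families. Groups for which $\mathcal P_G^*$ has diameter at most $3$ were studied in \cite{cur,df}. Doostabadi and Farrokhi \cite{df} proved that a connected $\mathcal P^*_G$ has diameter at most $26$ if $G$ is nilpotent, symmetric or alternating, or has a nontrivial partition; see also \cite{pj}. Costanzo et al.\ \cite{cos} proved that a connected $\Delta_G$ has diameter at most $6$ if $Z(G)\ne1$, and at most $7$ if $G$ is a nontrivial direct product. For $2$-Frobenius groups see \cite{cl}.

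In this paper, we settle the boundedness problem for all finite groups. In Section 2, we pass to the atoms of the poset of cyclic subgroups and collect some group theory. In Section 3, we bound the distance between conjugacy classes of atoms. In Section 4, we prove that the analogue of the Iranmanesh--Jafarzadeh conjecture is true for $\mathcal P^*_G$ and $\Delta_G$ (Theorem~\ref{main}), while the analogue of the Morgan--Parker theorem is false (Theorem~\ref{example}). The second result answers both parts of the question in \cite{bln} negatively for the family of cyclic groups. The first depends on the classification of finite simple groups, and we do not compute its constant.

\section{Atoms and simple groups}
In Subsection 2.1, we introduce a graph on atoms that has essentially the same distances as $\mathcal P^*_G$. In Subsection 2.2, we use a normal $p$-subgroup to produce short paths in it. Subsection 2.3 treats centralizers in simple groups.

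Throughout, {\em bounded} means at most an absolute constant. The constant never depends on the groups or primes under consideration.

\subsection{Atoms}
\begin{prop}[\cite{fmw}]\label{blow}
The graph $\mathcal P_G$ is obtained from the comparability graph of the poset of cyclic subgroups of $G$ by replacing each subgroup with a complete graph on its generators.
\end{prop}

The {\em atoms} of this poset are the subgroups of prime order, which we denote by lowercase letters. An {\em $r$-atom} has order $r$, and a {\em $p'$-atom} has order different from $p$.

\begin{definition}
Let $\Lambda_G$ be the graph on the atoms of $G$ in which distinct atoms are adjacent if they lie in a common cyclic subgroup. Equivalently, they commute and have different orders. Let $d$ be the distance in $\Lambda_G$, and put $\delta(x,y)=\min_{g\in G}d(x,y^g)$.
\end{definition}

Paths through elements of prime order are also used in \cite{cos,df}. We need the following comparison.

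\begin{lemma}\label{compare}
Let $g,h$ be distinct nonidentity elements, and let $x\le\langle g\rangle$ and $y\le\langle h\rangle$ be atoms. Then
$$d(x,y)\le d_{\Delta_G}(g,h)\le d_{\mathcal P^*_G}(g,h)\le 2d(x,y)+2.$$
\end{lemma}
\begin{proof}
Choose an atom below each vertex of a path in $\Delta_G$. Consecutive choices are equal or adjacent, which gives the first inequality. The second holds because $\mathcal P^*_G$ is a spanning subgraph of $\Delta_G$. For the third, insert a common upper bound between consecutive atoms of a path, and apply Proposition~\ref{blow}.
\end{proof}

A {\em geodesic} is a path $x_0,\ldots,x_n$ in $\Lambda_G$ with $\delta(x_i,x_j)=|i-j|$ for all $i,j$. For a set $X$ of atoms, write
$$X^{[j]}=\{y\mid \delta(x,y)\le j\text{ for some }x\in X\}.$$

\begin{definition}
A set of atoms is {\em small} if it lies in $X^{[j]}$ for some $X$ and $j$ such that $|X|$ and $j$ are bounded.
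\end{definition}

A union of boundedly many small sets is small. If $X$ is small and $j$ is bounded, then $X^{[j]}$ is small. A geodesic meets $\{x\}^{[j]}$ in at most $2j+1$ atoms, so we have the following.

\begin{ob}\label{avoid}
If the geodesics avoiding some small set have bounded length, then all geodesics have bounded length.
\end{ob}

\subsection{Coprime action}
We freely use coprime action, the theorems of Hall, Burnside and Feit--Thompson, and the following facts. A general reference is \cite{gor}.

\smallskip
(G1) Let $E$ be noncyclic of order $rs$, where $r,s$ are primes, possibly equal. If $E$ acts on a nontrivial $p$-group and $p\nmid rs$, then some atom of $E$ has a nontrivial fixed point. If $r\ne s$ and $E$ acts faithfully on a vector space of characteristic $p$, then a Frobenius complement of $E$ fixes a nonzero vector.

(G2) If $m_r(H)=1$, then all $r$-atoms of $H$ are conjugate. If $m_2(H)=1$, then each involution of $H$ is central modulo the largest normal subgroup $O(H)$ of odd order (Burnside, Brauer--Suzuki \cite{bs}).

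(G3) For an odd prime $r$, an $r$-group has at most $r+1$ conjugacy classes of maximal elementary abelian subgroups of rank $2$ \cite{maz}.

(G4) A nonabelian simple group has order divisible by $6$ or $10$, and its outer automorphism group is solvable \cite{gls}. If its order has only three prime divisors, then these are at most $17$ \cite{her}.
\smallskip

The next lemma is also known. We include its short proof.

\begin{lemma}\label{rankone}
Let $H$ be a group and let $r,s$ be distinct primes.

{\rm(i)} If $H$ is solvable and $m_r(H)=m_s(H)=1$, then $H$ has a subgroup of order $rs$.

{\rm(ii)} Suppose that $H$ has cyclic Sylow $r$-subgroups and a nonabelian composition factor $L$ of order divisible by $r$. If $K\trianglelefteq H$ and $r$ divides $|K|$, then $L$ is a composition factor of $K$.
\end{lemma}
\begin{proof}
(i) A minimal normal subgroup of a Hall $\{r,s\}$-subgroup has prime order. Multiply it by an atom of the other order.

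(ii) Otherwise a Sylow $r$-subgroup $R$ satisfies $1<R\cap K<R$. Let $w$ be the atom of $R$. A nontrivial $r'$-automorphism of $R$ acts nontrivially on both $w$ and $R/(R\cap K)$. Hence $KR$ and $C_H(w)$ have normal $r$-complements by Burnside's theorem. Since $H=KN_H(w)$, the group $H$ is $r$-solvable, a contradiction.
\end{proof}

For a fixed prime $p$, let $\Lambda'_G$ be the subgraph of $\Lambda_G$ induced on the $p'$-atoms. We define {\em small in $\Lambda'_G$} by using distances in this subgraph. The Schur--Zassenhaus theorem and coprime action give the following.

\begin{ob}\label{lift}
Let $P$ be a normal $p$-subgroup of $G$, and put $\overline G=G/P$. The map $x\mapsto\overline x$ sends the $p'$-atoms of $G$ onto those of $\overline G$. Its fibers are the $P$-classes, and $C_G(x)/C_P(x)\cong C_{\overline G}(\overline x)$. So a path in $\Lambda'_{\overline G}$ lifts to a path starting at any given lift of its first vertex. In particular, a set that is small in $\Lambda'_{\overline G}$ has a small preimage.
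\end{ob}

Suppose now that $P\neq1$. Call a $p'$-atom $x$ {\em anchored} if $C_P(x)\ne1$. For a prime $r\ne p$, let $\mathcal H_r$ consist of the atoms $y$ with $|y|\ne r$ and $m_r(C_G(y))\ge2$, together with the anchored $r$-atoms $x$ with $m_r(C_G(x))\ge3$.

\begin{lemma}\label{rank}
Let $P\ne1$ be a normal $p$-subgroup of $G$, and let $r\ne p$ be a prime.

{\rm(i)} If $B\cong Z_r^2$ centralizes an anchored atom $x$, then $d(x,b)\le2$ for some atom $b\le B$.

{\rm(ii)} Let $R$ be an $r$-subgroup with $m_r(R)\ge3$. The anchored atoms $x\le R$ with $m_r(C_R(x))\ge3$ form a nonempty set of diameter at most $16$ in $\Lambda_G$.

{\rm(iii)} The set $\mathcal H_r$ is small.
\end{lemma}
\begin{proof}
(i) Apply (G1) to the action of $B$ on $C_P(x)$.

(ii) The set is nonempty by (G1). Let $x,x'$ be anchored atoms of a subgroup $A\cong Z_r^3$. By (G1) for $A/x$ acting on $C_P(x)$, some subgroup of $A$ of order $r^2$ contains $x$ and centralizes an atom of $P$. The same holds for $x'$. These two subgroups share an atom, so $d(x,x')\le4$.

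Since $m_r(R)\ge3$, the group $R$ has a normal subgroup $U\cong Z_r^2$. Fix an anchored atom $a\le U$. Let $x$ be anchored, with $x\le A\le R$ and $A\cong Z_r^3$. The group $A_0=C_A(U)$ has rank at least $2$, so it contains an anchored atom $x'$. Either $A_0U$ has rank at least $3$, or $U=A_0\le A$. In both cases $x'$ and $a$ lie in a common $Z_r^3$. Hence $d(x,a)\le8$.

(iii) Fix a Sylow $r$-subgroup $R$. The $r$-atoms of $\mathcal H_r$ are conjugate into the set in (ii). Any other member has a conjugate that centralizes some $B\le R$ with $B\cong Z_r^2$. If $B$ lies in a subgroup $Z_r^3$ of $R$, then it contains a member of the set in (ii). Otherwise it contains every atom of $Z(R)$.
\end{proof}

\subsection{Simple groups}
Let $S$ be a nonabelian simple group, and fix a sufficiently large absolute constant $n_0$. Call $S$ {\em large} if it is $A_n$, or a classical group with natural module $V$ of dimension $n$, where $n\ge n_0$. Otherwise we say that $S$ has {\em bounded rank}. With finitely many exceptions, such an $S$ is of Lie type and has a Weyl group of bounded order.

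We count the Tits group as sporadic. If $S$ is of Lie type over $\mathbb F_Q$, let $\ell$ be the characteristic and let $S^*$ be the group of inner-diagonal automorphisms. Recall that $|S^*:S|\le4$ unless $S=L_n^\epsilon(Q)$ is linear or unitary, in which case it equals $\gcd(n,Q-\epsilon)$.

For a large classical $S$, let $I$ be the isometry group of $V$, and let $\Omega=I'$. In the linear case $I=GL(V)$, and orthogonal sums mean direct sums. The odd part of $I/\Omega$ is cyclic.

For a large $S$, fix a subgroup $Y\cong A_7$ as follows. If $S=A_n$, it permutes seven points. Otherwise it permutes seven hyperbolic pairs (seven pairs of basis vectors in the linear case), and acts trivially on the complementary summand $V'$ of dimension $n-14$. The {\em support} of an element of $S$ is the number of points it moves, or the least codimension of the fixed space of a preimage in $\Omega$.

We use the following consequences of the description of automorphisms of prime order in \cite[Section 2.5 and Chapter 4]{gls} and \cite[Chapter 3]{bg}.

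\smallskip
(S1) Let $S$ have bounded rank. Then $\Aut(S)$ has boundedly many $S$-classes of elements of order $2$, $3$ or $5$, and $\Out(S)$ has a normal cyclic subgroup of bounded index. If $S$ is of Lie type, then $S^*$ has boundedly many $S$-classes of maximal tori.

(S2) Let $S$ be of Lie type, and let $\alpha\in\Aut(S)\setminus S^*$ have prime order. If $S$ is a Suzuki group, or if $S=Sp_4(2^f)$ and $\alpha^2=1$, then $10$ divides $|C_S(\alpha)|$. In all other cases $6$ divides $|C_S(\alpha)|$. If $S=L_n^\epsilon(Q)$ with $n\ge5$, then $C_S(\alpha)$ is nonsolvable.

(S3) Every semisimple $\alpha\in S^*$ lies in a maximal torus. If $\alpha$ is regular, then this torus is unique and $\alpha$ commutes with no nontrivial unipotent element. Otherwise $C_S(\alpha)$ contains a group of Lie type, possibly solvable, so its order is divisible by $6$ or $10$. If in addition $S=L_n^\epsilon(Q)$ with $Q\ge4$, then $C_S(\alpha)$ is nonsolvable.

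(S4) Let $S$ be large and classical, and let $\alpha\in S^*$ have odd prime order $r\ne\ell$. Then $\alpha$ lifts to an $r$-element $\hat\alpha\in I$, and
$$V=V_0\perp V_1\perp\cdots\perp V_m,\qquad \hat\alpha\in T_0\times T_1\times\cdots\times T_m.$$
Here $V_0=C_V(\hat\alpha)$, each $T_i$ is a maximal torus on $V_i$, the spaces $V_1,\ldots,V_m$ are isometric, and $T_1,\ldots,T_m$ are cyclic of the same order, which is divisible by $r$. If $\alpha$ is regular, then $\dim V_0\le2$. The tori that arise with $m$ and $\dim V_0$ bounded fall into boundedly many $S$-classes.

(S5) There is an absolute constant $c_0\ge14$ with the following properties. Let $S$ be large, and call an element {\em narrow} if its support is at most $c_0$. Automorphisms of $S$ preserve narrowness. An automorphism of order $2$, $3$ or $5$ centralizes a subgroup $A_7$ consisting of narrow elements, obtained by permuting seven isomorphic orbits or summands of bounded size. Since $n_0$ is large, any two narrow elements centralize a common conjugate of $Y$.
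\smallskip

Call an atom $x$ of $\Aut(S)$ {\em ample} if $6$ or $10$ divides $|C_S(x)|$.

\begin{lemma}\label{tori}
There are a set $\sigma_0\supseteq\{2,3,5\}$ of boundedly many primes and a family $\mathcal T$ of boundedly many abelian subgroups of $\Aut(S)$ with the following properties.

{\rm(i)} Let $x,y$ be adjacent nonample atoms of $\Aut(S)$ of orders at least $7$. Then $xy$ lies in an $S$-conjugate of a member of $\mathcal T$, or $x$ is adjacent to an ample atom of $S$ of order $|y|$.

{\rm(ii)} Let $x$ be a nonample $r$-atom of $\Aut(S)$ with $r\notin\sigma_0$. Then $x$ lies in an $S$-conjugate of $T\cap S$ for some $T\in\mathcal T$, or $C_S(x)$ contains a subgroup $Z_r^2$ whose atoms are all ample.
\end{lemma}
\begin{proof}
This is trivial if $|S|$ is bounded. If $S=A_n$ is large, a nonample atom of order $r\ge7$ centralizes no $A_4$, so it has at most three nontrivial orbits and at most three fixed points. There are boundedly many such $r$, and we put them in $\sigma_0$. The centralizer in $S_n$ is a $\{2,3,r\}$-group, so (i) is vacuous.

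Let $S$ be of Lie type. Put $\sigma_0=\{2,3,5,\ell\}$, and add $n$ if $S=L_n^\epsilon(Q)$ with $n$ prime. Let $\mathcal T$ represent all classes of maximal tori if $S$ has bounded rank, and the tori in (S4) with $m\le5$ and $\dim V_0\le2$ if $S$ is large.

By (S2), nonample atoms lie in $S^*$. In (i), one of $x,y$ is semisimple, and hence regular by (S3). So both are regular semisimple, and the cyclic group $xy$ lies in the unique maximal torus containing $x$. In (ii), $x$ is again regular semisimple. Moreover $x\le S$: otherwise $S=L_n^\epsilon(Q)$ with $r\mid n$, and since a lift of a generator has at most $r$ eigenvalues, regularity forces $n=r$.

It remains to treat the case where $S$ is large and $m\ge6$ in (S4). A nontrivial element of $(T_1\times T_2\times T_3)\cap\Omega$ fixes a subspace of dimension at least $n/2$. Its image in $S$ is therefore nontrivial and not regular. This group centralizes $x$ and contains $Z_s^2$ for every odd prime $s$ dividing $|T_1|$. Taking $s=r$ proves (ii). In (i), $|y|$ divides $|T_1|$, for otherwise $y$ lifts into $T_0$ and is not regular. Taking $s=|y|$ proves (i).
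\end{proof}

\begin{lemma}\label{outer}
Let $p,r,s$ be distinct primes, and let $\alpha,\beta\in\Aut(S)$ be commuting elements of orders $r,s$. Then $C_S(\alpha)$ is not a $\{p,r\}$-group, or $C_S(\beta)$ is not a $\{p,s\}$-group.
\end{lemma}
\begin{proof}
Suppose otherwise. Then both centralizers are solvable, and neither automorphism is inner. So $\Out(S)$ is not a $2$-group, and $S$ is of Lie type.

If $\alpha,\beta\notin S^*$, then (S2) gives $p=2$ and $\{r,s\}=\{3,5\}$. The automorphism of order $5$ has a centralizer of order prime to $3$, so $S$ is a Suzuki group. Then $5$ divides the order of the other centralizer, a contradiction.

If $\alpha\in S^*$ and $\beta\notin S^*$, then $S^*\ne S$, so (S2) gives $\{p,s\}=\{2,3\}$. Thus $r\ge5$ and $S=L_n^\epsilon(Q)$ with $n\ge5$. Now $C_S(\beta)$ is nonsolvable, a contradiction.

If $\alpha,\beta\in S^*$, then $S=L_n^\epsilon(Q)$ and $rs$ divides $\gcd(n,Q-\epsilon)$, so $Q\ge5$. A lift of $\alpha$ has at most $r<n$ eigenvalues. Hence $C_S(\alpha)$ is nonsolvable by (S3), a contradiction.
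\end{proof}

Two distinct primes $r,s$ are {\em adjacent in $G$} if $G$ has an element of order $rs$. The reduction in the next proof is a standard one for prime graphs; compare \cite{vas}.

\begin{lemma}\label{primes}
Let $\rho$ be a set of pairwise nonadjacent prime divisors of $|G|$, all greater than $7$. If no member of $\rho$ is adjacent to each of $3$, $5$ and $7$, then $|\rho|$ is bounded.
\end{lemma}
\begin{proof}
Fix a chief series, and assign each member of $\rho$ to the lowest factor whose order it divides. Suppose that $r_1,r_2,r_3$ are assigned to three different factors. Two applications of the Frattini argument give a solvable subgroup $R_1R_2R_3$, where $R_i$ is a nontrivial $r_i$-group. All its elements have prime power order. By \cite{hig}, the order of such a solvable group has at most two prime divisors, a contradiction. So at most two factors are used. The hypotheses pass to sections, and we may assume that $G=S$ is nonabelian simple.

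If $S$ has bounded rank, apply (S1), noting that an abelian subgroup involves at most one member of $\rho$. Let $S$ be large. No $r\in\rho$ divides $|C_S(Y)|$. For $S=A_n$ this gives $r>n-7$. For a classical $S$ it shows that $r$ does not divide the order of the isometry group of $V'$. So $r\ne\ell$, and the space $V_1$ in (S4) does not embed in $V'$. Thus $\dim V_1\ge n-15$, and $r$ divides the order of one of boundedly many tori of $S$.
\end{proof}

\section{Conjugacy classes of atoms}
In this section we prove that geodesics have bounded length in every group. For the commuting relation on conjugacy classes, a result of this kind is due to Herzog, Longobardi and Maj \cite{hlm}. Subsection 3.1 treats groups with trivial solvable radical. Subsection 3.2 gives two criteria for geodesics to be short. In Subsection 3.3, we apply them to the remaining groups.

\subsection{Trivial solvable radical}
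\begin{prop}\label{semi}
Let $G\ne1$ have trivial solvable radical and socle $N=S_1\times\cdots\times S_k$, where the $S_i$ are simple. Let $p$ be a prime. There are a set $X$, small in $\Lambda'_G$, and a set $\sigma$ of boundedly many primes, such that every $r$-atom $x\notin X$ with $r\ne p$ satisfies the following.

{\rm(i)} $C_G(x)$ is a $\{p,r\}$-group.

{\rm(ii)} $r\in\sigma$, or $C_G(x)$ contains a subgroup $Z_r^2$ whose atoms all lie in $X$.

{\rm(iii)} $x$ normalizes every $S_i$ and centralizes none of them.

{\rm(iv)} If $r\le5$ and $x\le N$, then $k\ge3$.
\end{prop}
\begin{proof}
In this proof all atoms and paths are in $\Lambda'_G$. Apply Lemma~\ref{tori} to $S=S_1$. Let $\sigma$ consist of $\sigma_0$ and the primes $r$ such that, for some $T\in\mathcal T$, $r$ is the only prime other than $p$ dividing $|T\cap S|$. If $x$ satisfies (i) and (iii) and $r\notin\sigma$, then $x$ induces a nonample atom of $\Aut(S)$, and the first alternative of Lemma~\ref{tori}(ii) fails. Thus (ii) follows from (i) and (iii), provided that $X$ contains the ample atoms of $S$.

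{\em Case 1.} $k=1$. The atoms of order at most $5$ form a small set, by (S1) or (S5). Every other ample atom is adjacent to one of them. If $T\in\mathcal T$ and two primes other than $p$ divide $|T\cap G|$, then the atoms of $T\cap G$ are at mutual distance at most $2$. Hence, by Lemma~\ref{tori}(i), the ends of the edges of $\Lambda'_G$ form a small set. Let $X$ consist of these ends, the ample atoms and the atoms of order at most $5$.

{\em Case 2.} $k\ge2$. Let $X_0$ be the set of atoms that centralize some $S_i$. Each $S_i$ has atoms of two different orders. Fix such a pair in $S_1$ and such a pair in $S_2$. Every member of $X_0$ is adjacent to an atom of some $S_i$, and that atom is adjacent to one of these four. So $X_0$ is small.

{\em Claim. The atoms that do not normalize every $S_i$ form a small set.}

Let $x=\langle g\rangle$ have order $r$ and permute $S_1,\ldots,S_r$ cyclically, after renumbering. It centralizes the diagonal subgroup consisting of the elements
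$$\tilde a=aa^g\cdots a^{g^{r-1}}\qquad(a\in S_1).$$
If $k>r$, then $x$ is adjacent to a member of $X_0$. So let $k=r$. Suppose that $S_1$ has commuting elements $a,b$ of distinct prime orders other than $p$. We may assume that $a$ does not have order $r$. Then $x,\langle\tilde a\rangle,\langle b\rangle$ is a path ending in $X_0$. A large group has such elements by (S5), so we may assume that $S_1$ has bounded rank.

Choose $s\in\{2,3,5\}\setminus\{p\}$ dividing $|S_1|$. The number $e$ of classes of elements of order $s$ in $S_1$ is bounded. Suppose that $r>\max\{e,5\}$. We may assume that $x$ lies in a fixed Sylow $r$-subgroup $R$. This subgroup permutes the $re$ classes of elements of order $s$ in the factors. Its orbits have length $r$, since $re<r^2$. Fix an orbit $\{\gamma_1,\ldots,\gamma_r\}$ with $\gamma_i\subseteq S_i$. For $a\in\gamma_1$, the atom $x$ is adjacent to $\langle\tilde a\rangle$, and $\tilde a$ lies in the fixed $N$-class $\gamma_1\cdots\gamma_r$. So these atoms form a small set.

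Finally, suppose that $r\le\max\{e,5\}$. The elements of order $r$ in $gN$ are $N$-conjugate, because $g$ permutes the factors regularly. By (S1), the subgroup $G/N$ of $\Out(S_1)\wr\mathrm{Sym}(r)$ has a normal abelian subgroup $A$ of bounded index and rank at most $r$. A coset of $A$ contains at most $r^r$ $A$-classes of elements of order $r$, as $|H^1(Z_r,A)|\le r^r$. So there are boundedly many classes of such atoms $x$. This proves the claim.

If both ends of an edge satisfy (iii), then by Lemma~\ref{outer} one of them is adjacent to an atom of $S_1$. So the atoms that fail (i) or (iii) form a small set $X\supseteq X_0$. Suppose that $k=2$ and that $x\le N$ has order at most $5$ and lies outside $X$. Then each $C_{S_i}(x)$ is solvable, so both factors have bounded rank by (S5). By (S1), there are boundedly many classes of such atoms, and we add them to $X$.
\end{proof}

\subsection{Geodesics}
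Both criteria below use fixed-point-free actions, as does Parker's work \cite{par} on commuting graphs.

\begin{prop}\label{odd}
Let $P\ne1$ be a normal $p$-subgroup of $G$ with $p$ odd, and let $X$ be the set of atoms of $P$. A geodesic avoiding $X^{[2]}$ has length at most $4$.
\end{prop}
\begin{proof}
Let $x_0,\ldots,x_n$ be such a geodesic with $n\ge4$, and put $H_i=C_G(x_i)$. No $p'$-neighbor of $x_i$ is anchored. By (G1), every subgroup of $H_i$ of order $rs$, with $r,s$ primes outside $\{p,|x_i|\}$, is cyclic. So (G2) and Lemma~\ref{rankone}(i) give the following for $p'$-neighbors $a,b$ of $x_i$.

(a) If $\langle a,b\rangle$ is solvable, then $\delta(a,b)\le1$.

(b) If $|a|=2$, then $\delta(a,b)\le1$, since $O(H_i)a$ is a solvable normal subgroup of $H_i$.

By (a), if $x_{i-1}$ and $x_{i+1}$ are $p'$-atoms, then $H_i$ is nonsolvable and has even order. This happens for some $i\in\{1,2,3\}$. Using (b) if $|x_i|=p$, we find a $2$-atom $z$ and a $p'$-atom $x_j$ with $\delta(z,x_j)\le1$.

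We show that the next $p'$-atom on the geodesic has the same property. If it is $x_{j+1}$, this is clear when $\delta(z,x_j)=0$, and otherwise follows from (b). If it is $x_{j+2}$, then $|x_{j+1}|=p$ and $H_{j+1}$ contains a $2$-atom $z'$. By (b), $\delta(z',x_j)\le1$ and $\delta(z',x_{j+2})\le1$. Moreover $z$ and $z'$ are conjugate. Indeed, if $|x_j|=2$, then both are conjugate to $x_j$. If not, both have conjugates in $H_j$, and $m_2(H_j)=1$.

The same argument works in the other direction. So all $p'$-atoms of the geodesic lie in $\{z\}^{[1]}$. The first and last of them are at distance at least $n-2$, whence $n\le4$.
\end{proof}

\begin{prop}\label{link}
Let $P\ne1$ be a normal $p$-subgroup of $G$. Suppose that a small set $X$ and a set $\sigma$ of boundedly many primes satisfy the following.

{\rm(C1)} Every edge of $\Lambda'_G$ has an end in $X$.

{\rm(C2)} Every noncyclic subgroup of order $rs$, with $r,s$ primes outside $\sigma\cup\{p\}$ (possibly equal), contains a member of $X$.

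{\rm(C3)} If $p=2$, then $X$ contains every $2$-atom $u$ such that $C_G(u)$ is nonsolvable and all its Sylow subgroups of odd order are cyclic.

\noindent Then geodesics have bounded length.
\end{prop}
\begin{proof}
By Lemma~\ref{rank}(iii), we may assume that $\mathcal H_r\subseteq X$ for $r\in\sigma\setminus\{p\}$. By Observation~\ref{avoid}, it suffices to consider a geodesic avoiding $X^{[2]}$. By (C1), a $p'$-atom on it or adjacent to it has only neighbors of order $p$. After deleting at most two ends, we can therefore write the geodesic as
$$x_0,u_1,x_1,\ldots,u_n,x_n,\qquad |u_i|=p,\quad |x_i|=r_i\ne p.$$

Put $H=C_G(u_i)$. For each prime $r\ne p$ we have $m_r(H)\le1$, by (C2) or because $u_i\notin\mathcal H_r$. Also $H$ has no element of order $rs$ with $r,s$ distinct primes other than $p$.

We show that $H$ is solvable. For $p=2$ this is (C3). If $p$ is odd and $H$ is nonsolvable, then $H=O(H)C_H(z)$ for a $2$-atom $z$, by (G2). Then $C_H(z)$ is a nonsolvable $\{2,p\}$-group, which is impossible.

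Since $x_{i-1}$ and $x_i$ are not conjugate, (G2) gives $r_{i-1}\ne r_i$. By Lemma~\ref{rankone}(i), $H$ has a subgroup of order $r_{i-1}r_i$. It is noncyclic, and its atoms are conjugate to $x_{i-1}$ and $x_i$. By (C2), one of $r_{i-1},r_i$ lies in $\sigma$. Moreover, the atom of larger order is normalized by a conjugate of the other.

Suppose that $r_i>r_{i-1}$ and $r_i>r_{i+1}$. Then $N_G(x_i)$ contains conjugates of $x_{i-1}$ and $x_{i+1}$. Now $C_G(x_i)$ is a $\{p,r_i\}$-group and $N_G(x_i)/C_G(x_i)$ is cyclic. So $N_G(x_i)$ is solvable, with cyclic Hall $\{r_{i-1},r_{i+1}\}$-subgroups. This gives $\delta(x_{i-1},x_{i+1})\le1$, a contradiction.

Thus $r_0,\ldots,r_n$ first decreases strictly and then increases strictly, where either part may be empty. Each prime occurs at most twice, and of any two consecutive terms one lies in $\sigma$. Hence $n\le4|\sigma|$.
\end{proof}

\begin{cor}\label{two}
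Suppose that $O_p(G)\ne1$ and that, for some prime $t$, the atoms of order outside $\{p,t\}$ form a small set $X$. Then geodesics have bounded length.
\end{cor}
\begin{proof}
Apply Proposition~\ref{link} to $X^{[1]}$ and $\{t\}$. Condition (C3) holds because the order of a nonsolvable group has at least three prime divisors.
\end{proof}

\subsection{Normal structure}
\begin{lemma}\label{top}
Suppose that the solvable radical $P$ of $G$ is a $p$-group and $1<P<G$. Then geodesics have bounded length.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{semi} to $\overline G=G/P$, whose socle we write as $N/P=S_1\times\cdots\times S_k$. Let $X$ be the preimage of the resulting set of atoms. It is small by Observation~\ref{lift}. We check the conditions of Proposition~\ref{link} for $X^{[3]}$ and $\sigma$.

Condition (C1) follows from Proposition~\ref{semi}(i). A subgroup as in (C2) contains an anchored atom by (G1). This atom lies in $X^{[2]}$ by Proposition~\ref{semi}(ii), Observation~\ref{lift} and Lemma~\ref{rank}(i).

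Let $p=2$, let $u$ be as in (C3), and put $H=C_G(u)$. Choose a nonabelian composition factor $L$ of $H$, a prime $r\in\{3,5\}$ dividing $|L|$, and an $r$-atom $w\le H$. We may assume that $w\notin X$. Then $w$ lies in the kernel $K$ of the action of $G$ on $\{S_1,\ldots,S_k\}$. By Lemma~\ref{rankone}(ii), $L$ is a composition factor of $H\cap K$. Since $K/N$ is solvable, it is a composition factor of $H\cap N$. So $w\le N$ by (G2).

By Proposition~\ref{semi}, we have $k\ge3$ and $\overline w=\langle g_1\cdots g_k\rangle$ with $1\ne g_i\in S_i$. Every atom in a group generated by at most two of the $g_i$ centralizes a factor, so its lifts lie in $X$. If $w$ is anchored, then Lemma~\ref{rank}(i), applied to a lift of $\langle g_1,g_2\rangle$, gives $w\in X^{[2]}$. Otherwise $C_G(w)\cong C_{\overline G}(\overline w)$. The group $\overline u$ permutes the $g_i$ and centralizes their product over one orbit, which has length at most $2$. So $u$ is adjacent to a member of $X$. In both cases $u\in X^{[3]}$.
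\end{proof}

\begin{lemma}\label{abelian}
Suppose that $P=F(G)\neq1$ is a $p$-group and that $G/P$ has an abelian minimal normal subgroup $N/P$. Then geodesics have bounded length.
\end{lemma}
\begin{proof}
The group $N/P$ is an elementary abelian $q$-group with $q\ne p$. We identify it with a Sylow $q$-subgroup $M$ of $N$. Then $G=PN_G(M)$. Put $C=C_G(N/P)$. Call a prime {\em good} if it is neither $p$ nor $q$, and call an atom good if its order is. For a good prime $r$, every $r$-subgroup normalizes a conjugate of $M$.

If $G/P$ has a central involution, then Corollary~\ref{two} applies with $t=2$, by Observation~\ref{lift}. So we assume that it has none.

As $N$ is not nilpotent, $M$ acts nontrivially on some chief factor $W$ of $G$ inside $P$. Then $M$ acts faithfully on $W$, and $C_W(M)=0$. Write
$$W\otimes\overline{\mathbb F}_p=\bigoplus_\chi W_\chi,$$
where $\chi$ runs over the characters of $M$ that occur, called {\em weights}. The weights are nontrivial, generate the character group $M^*$, and are permuted by $G$. By Clifford's theorem their kernels are conjugate under $N_G(M)$.

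{\em Claim 1. Let $E$ be a $p'$-subgroup and let $\chi$ be a weight. If the stabilizer $E_\chi$ fixes a nonzero vector of $W_\chi$, then $C_P(E)\ne1$. In particular, every $p'$-atom outside $C$ is anchored.}

The sum of the $E$-orbit of that vector is nonzero and fixed by $E$. So $C_W(E)\ne0$, and coprime action gives $C_P(E)\neq1$. An atom outside $C$ moves some weight, which gives the last assertion.

By Claim 1, the kernel of a fixed weight centralizes an atom $u_0\le P$. Fix an atom $m_0\le M$, and put $X_1=\{m_0,u_0\}^{[3]}$. A good atom of $C$ centralizes a conjugate of $M$, so it lies in $X_1$.

{\em Claim 2. If a good atom $x\notin X_1$ moves a weight $\chi$, then the $x$-orbit of $\chi$ generates $M^*$.}

We may assume that $x$ normalizes $M$. Let $M_0\le M$ be the intersection of the kernels of the weights in this orbit. Claim 1 gives $C_P(M_0x)\ne1$. If $M_0\ne1$, then $x$ is within distance $2$ of an atom of $\ker\chi$. Then $\delta(x,u_0)\le3$, a contradiction.

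{\em Claim 3. If $r$ is good, then every subgroup $B\cong Z_r^2$ contains a member of $X_1$.}

Otherwise $B$ acts faithfully on $M^*$, so it has two distinct eigencharacters on $M^*\otimes\overline{\mathbb F}_q$. They agree on some atom $x\le B$. A generator of $x$ is then semisimple with a repeated eigenvalue, so $M^*$ is not a cyclic $x$-module. This contradicts Claim 2.

Put $X_2=X_1^{[2]}\cup\mathcal H_q$, a small set. By Claim 3,
\begin{equation}\label{free}
C_P(B)=1\quad\text{if $r$ is good and $B\cong Z_r^2$ has an atom outside $X_2$.}
\end{equation}

{\em Claim 4. We may assume that $G/P$ acts faithfully on $W$.}

Suppose that $K=C_G(W)$ is larger than $P$. Then $K$ contains a $p'$-atom $a$, and $K\le C$ because $K\cap N=P$. Let $x\notin X_2$ be a good $r$-atom. By Claim 1, $C_P(Ex)\ne1$ for every $x$-invariant $p'$-subgroup $E$ of $K$. If $r$ divided $|K|$, then $x$ would centralize an $r$-atom of $K$, contrary to (\ref{free}). So $x$ acts coprimely on $K$ and normalizes a Sylow $|a|$-subgroup of $K$. Thus $\delta(x,a)\le2$. The good atoms therefore form a small set, and Corollary~\ref{two} applies.

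Call a good $r$-atom $x$ {\em exceptional} if $x\notin X_2$ and $m_r(G)\ge2$.

{\em Claim 5. Let $x$ be an exceptional $r$-atom, and put $J=C\cap C_G(x)$. Then $x$ is fixed-point-free on $N/P$, and every $r$-atom of $J$ is fixed-point-free on $W$. Moreover $m_r(J)=1$, $m_r(C_G(x))=2$, and $r$ is odd.}

As $m_r(G)\ge2$, the atom $x$ lies in a subgroup $B\cong Z_r^2$. Take any such $B$, and a weight $\chi$ moved by $x$. By (\ref{free}) and Claim 1, $B_\chi\ne1$. This group fixes each weight in the $x$-orbit of $\chi$, so it lies in $C$ by Claim 2. Hence $B\cap J\ne1$.

In particular, $C$ contains a good atom, so the atoms of $M$ have a common neighbor. Since $\delta(x,m_0)>3$, the atom $x$ is fixed-point-free on $N/P$. It therefore moves every weight. An $r$-atom $b\le J$ preserves every $W_\chi$. If it fixed a nonzero vector, Claim 1 would give $C_P(xb)\ne1$, contrary to (\ref{free}). So $m_r(J)=1$ by (G1). Every $Z_r^2$ containing $x$ meets $J$, so no $Z_r^3$ contains $x$. Finally, if $r=2$, then the generator of $b$ acts as $-1$ on $W$ and gives a central involution of $G/P$, which we excluded.

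Let $X_3$ consist of $X_2$, the atoms $x$ of odd order $r\le17$ with $m_r(C_G(x))\le2$, and, if $m_2(G)=1$, the $2$-atoms. It is small by (G2) and (G3). By Claim 5, it contains all good atoms of order at most $17$. Let $X_4$ consist of $X_3$ and the good $r$-atoms with $m_r(G)=1$.

{\em Claim 6. The set $X_4$ is small.}

Consider the good primes $r>17$ with $m_r(G)=1$. For each of them, all $r$-atoms are conjugate. One of $3,5,7$ is good, so if $r$ is adjacent to all three, then the $r$-atoms lie in $X_3^{[1]}$. Among the remaining primes choose a maximal pairwise nonadjacent set $\rho$. Its size is bounded by Lemma~\ref{primes}, and each remaining prime lies in $\rho$ or is adjacent to a member of $\rho$. This proves the claim.

Every good atom outside $X_4$ is exceptional and has order greater than $17$. We now check the conditions of Proposition~\ref{link} for $X=X_4^{[1]}$ and $\sigma=\{q\}$.

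(C1) Suppose that $x,y\notin X$ are adjacent $p'$-atoms of orders $r,s$. We may assume that $x$ is good, and that $r<s$ if both are good. Let $J$ be as in Claim 5. As $x$ has no neighbor in $X_1$, the group $J$ is a $\{p,q,r\}$-group. It is solvable by (G4), since $r>17$. Also $m_s(C_G(x))=1$, by Claim 3 or because $x\notin\mathcal H_q$. By Lemma~\ref{rankone}(i) and (G2), the group $Jy$ has a subgroup $E=by$ of order $rs$ with $b\le J$.

If $E$ is cyclic, then $y$ centralizes $xb\cong Z_r^2$, so $y\in X_1^{[1]}$ by Claim 3. If $E$ is a Frobenius group with complement $b$, then $b$ fixes a nonzero vector of $W$, contrary to Claim 5. So $E$ is a Frobenius group with complement $y$. Then $s$ divides $r-1$, which forces $s=q$. Moreover $y$ is anchored by (G1).

Since $y\notin\mathcal H_q$, we have $m_q(C_G(y))\le2$. Since $x$ is fixed-point-free on $N/P$, we have $y\nleq N$. As $y$ normalizes a conjugate of $M$, it follows that $C_{N/P}(y)$ has order $q$. The atom $x$ acts nontrivially on this group, so $r$ divides $q-1$. This contradicts $q\mid r-1$.

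(C2) If such a subgroup had no atom in $X_4$, all its atoms would be fixed-point-free on $N/P$ by Claim 5. This contradicts (G1).

(C3) Put $H=C_G(u)$. Choose a nonabelian composition factor $L$ of $H$ and an atom $w\le H$ whose order is $3$ or $5$ and divides $|L|$. If $w\le C$, then $L$ is a composition factor of $H\cap C$ by Lemma~\ref{rankone}(ii). So $H\cap C$ contains a good atom, which lies in $X_1$. If $w\nleq C$, then $w$ is anchored, so $w\in X_3$ whether or not $|w|=q$. In both cases $u\in X$.
\end{proof}

\begin{thm}\label{classes}
There is an absolute constant $D$ such that $\delta(x,y)\le D$ whenever $x,y$ are atoms of a group and $\delta(x,y)$ is finite.
\end{thm}
\begin{proof}
We must bound the length of a geodesic in $\Lambda_G$. If $F(G)=1$, apply Proposition~\ref{semi}(i) with a prime $p\nmid|G|$. It shows that the nonisolated atoms form a small set. If two primes divide $|F(G)|$, let $p$ be an odd prime divisor of $|F(G)|$. The atoms of $O_p(G)$ have a common neighbor, so Proposition~\ref{odd} and Observation~\ref{avoid} apply. Otherwise $F(G)$ is a nontrivial $p$-group. If $G=F(G)$, then $\Lambda_G$ has no edges. If not, Lemma~\ref{top} or Lemma~\ref{abelian} applies.
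\end{proof}

\section{Diameter}
Theorem~\ref{classes} says nothing about the distance between conjugate atoms. In Subsection 4.1, we bound this distance when $\Lambda_G$ is connected. In Subsection 4.2, we deduce the bound on the diameter. Subsection 4.3 shows that connectedness cannot be dropped.

\subsection{Short subgroups}
In this subsection $\Lambda_G$ is connected. Fix an atom $o$, and put $\|g\|=d(o,o^g)$ for $g\in G$. Then $\|gh\|\le\|g\|+\|h\|$ and $\|g^{-1}\|=\|g\|$. Call a subset of $G$ {\em short} if $\|\cdot\|$ is bounded on it. A product of boundedly many short sets is short.

\begin{lemma}\label{short}
{\rm(i)} A subgroup that preserves a nonempty set of atoms of bounded diameter has a short conjugate. This applies to cyclic subgroups and to subgroups of prime power order.

{\rm(ii)} Let $G$ act transitively on a set on which some short subgroup has boundedly many orbits. Then any point can be mapped to any other by an element $g$ with $\|g\|$ bounded.

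{\rm(iii)} If in {\rm(ii)} some point stabilizer is short, then $G$ is short. In particular, $G$ is short if it has a short subgroup of bounded index.
\end{lemma}
\begin{proof}
(i) By Theorem~\ref{classes}, after conjugation the set contains an atom $x$ with $d(o,x)\le D$. Then $\|g\|\le2D+d(x,x^g)$. A cyclic subgroup, or a subgroup of prime power order, normalizes an atom.

(ii) We begin with the usual argument of the Milnor--\v Svarc lemma. Given a path $o=x_0,\ldots,x_m=o^g$, choose $g_i$ with $d(x_i,o^{g_i})\le D$, where $g_0=1$ and $g_m=g$. Then $\|g_{i+1}g_i^{-1}\|\le2D+1$. So $G$ is generated by elements of norm at most $2D+1$.

Fix a point $\omega$, and put $f(\alpha)=\min\{\|g\|\mid\omega^g=\alpha\}$. Then $f(\omega)=0$ and $|f(\alpha^g)-f(\alpha)|\le\|g\|$. By transitivity, consecutive values of $f$ differ by at most $2D+1$. On each orbit of the short subgroup, the values of $f$ lie in an interval of bounded length. Hence $f$ is bounded.

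(iii) By (ii), each element of $G$ is the product of an element of the stabilizer and an element of bounded norm. For the last assertion, use the action on cosets.
\end{proof}

\begin{prop}\label{Gshort}
If $\Lambda_G$ is connected, then $G$ is short.
\end{prop}
\begin{proof}
If two primes divide $|F(G)|$, apply Lemma~\ref{short}(i) to the atoms of a nontrivial $O_p(G)$. So let $P=F(G)$ be a $p$-group, where we take $p\nmid|G|$ if $P=1$. Then $P$ is short, and we may assume that $\overline G=G/P\ne1$.

{\em Claim. Let $P\le K\trianglelefteq G$. If the $K$-conjugates of some $p'$-atom $\overline x$ are at bounded distance from $\overline x$ in $\Lambda'_{\overline G}$, then $K$ is short.}

After conjugation, $\overline x$ has a lift $x$ with $d(o,x)\le D$. For $g\in K$, Observation~\ref{lift} gives $h\in P$ with $d(x,x^{gh})$ bounded. So $\|gh\|$ is bounded, and therefore so is $\|g\|$.

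Let $N/P$ be a minimal normal subgroup of $\overline G$.

{\em Case 1.} $N/P$ is an elementary abelian $q$-group. Then $P\ne1$ and $q\ne p$. Let $M$ be a Sylow $q$-subgroup of $N$. If $|M|\ge q^3$, then by Lemmas~\ref{rank}(ii) and \ref{short}(i) we may choose $M$ with $N_G(M)$ short. So $G=PN_G(M)$ is short.

Suppose that $|M|\le q^2$, and let $G$ act on the conjugates of an atom $\overline x\le N/P$. The stabilizer of $\overline x$ is $PN_G(x)$, which is short for a suitable conjugate $x$. If $|M|=q$, there is only one point. Otherwise $G$ acts through a subgroup of $PGL_2(q)$. Such a subgroup contains an element of order $q$, which has two orbits on the projective line, or it is cyclic, dihedral or of order at most $60$. In each case some cyclic subgroup of $G$ has at most $60$ orbits on the conjugates of $\overline x$. So Lemma~\ref{short} shows that $G$ is short.

{\em Case 2.} $N/P$ is a product of $k$ nonabelian simple groups. Let $S$ be one of them. If $k\ge3$, then any two conjugates of a $p'$-atom of $S$ have a common $p'$-neighbor in a further factor. So the claim applies to $G$.

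Suppose that $k\le2$ and $C_{\overline G}(S)\ne1$. This centralizer is subnormal and $O_p(\overline G)=1$, so it contains a $p'$-atom $\overline y$. Choose an atom of $S$ of order outside $\{p,|\overline y|\}$. By the claim, the preimage of $N_{\overline G}(S)$ is short. It has index $k$, so $G$ is short.

We may now assume that $S\le\overline G\le\Aut(S)$. If $S$ is large, then by (S5) the claim applies to $G$ and a $p'$-atom of $Y$. So let $S$ have bounded rank. There is a prime $\ell$ with the following two properties: a Sylow $\ell$-subgroup of $S$ has boundedly many orbits on $\mathrm{Syl}_\ell(S)$, and $S$ is a product of boundedly many Sylow $\ell$-subgroups. If $|S|$ is bounded, any prime divisor will do. If $S$ is of Lie type, take the characteristic. The first property then follows from the Bruhat decomposition, and the second holds with $25$ factors by \cite{lp}.

Choose a short Sylow $\ell$-subgroup $U$ of $N$. By Lemma~\ref{short}(ii), every Sylow $\ell$-subgroup of $S$ is the image of some $U^g$ with $\|g\|$ bounded. These subgroups and $P$ are short, so $N$ is short. By (S1), some subgroup $N\langle g\rangle$ has bounded index in $G$. After conjugation $\langle g\rangle$ is short, and Lemma~\ref{short}(iii) completes the proof.
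\end{proof}

\subsection{Connected graphs}
\begin{thm}\label{main}
There is an absolute constant $c$ with the following property. If $G$ is a finite group and one of $\mathcal P^*_G$ and $\Delta_G$ is connected, then so is the other, and
$$\diam(\Delta_G)\le\diam(\mathcal P^*_G)\le c.$$
\end{thm}
\begin{proof}
By Lemma~\ref{compare}, the graphs $\mathcal P^*_G$, $\Delta_G$ and $\Lambda_G$ are all connected. By Theorem~\ref{classes}, every atom is within distance $D$ of a conjugate of $o$. Hence
$$\diam(\Lambda_G)\le2D+\max_{g\in G}\|g\|,$$
which is bounded by Proposition~\ref{Gshort}. Now apply Lemma~\ref{compare} again.
\end{proof}

One may also delete all dominating vertices from the enhanced power graph, as in \cite{bln}. Denote the resulting graph by $\Gamma_G$.

\begin{cor}
If $G$ is noncyclic and $\Gamma_G$ is connected, then $\diam(\Gamma_G)\le c$.
\end{cor}
\begin{proof}
The dominating vertices form a central cyclic subgroup $K$ \cite{ah}, and $\langle g,K\rangle$ is cyclic for every $g\in G$. So two elements generate a cyclic group if and only if their images in $G/K$ do. Thus $\Gamma_G$ is obtained from $\Delta_{G/K}$ by replacing each vertex with a complete graph, and Theorem~\ref{main} applies.
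\end{proof}

\subsection{Components}
As in \cite{gp}, we use a bilinear map to prescribe which elements commute. Here the map is chosen so that the involutions project onto a Hamming graph.

\begin{thm}\label{example}
For each $n\ge2$ there is a metabelian group $G$ of order $2\cdot3^{n^2+n}$, with trivial center, such that both $\mathcal P^*_G$ and $\Delta_G=\Gamma_G$ have a component of diameter at least $2n$.
\end{thm}
\begin{proof}
Let $A$ and $B$ be copies of $\mathbb F_3^n$, and let $Z$ be the space of $n\times n$ matrices over $\mathbb F_3$ with zero diagonal. Define $\beta:B\times A\to Z$ by $\beta(b,a)_{ij}=b_ia_j$ for $i\ne j$. Put $K=A\oplus Z$. Let $B$ and an involution $t$ act on $K$ by
$$(a,z)^b=(a,z+\beta(b,a)),\qquad (a,z)^t=(-a,-z).$$
These actions commute, so $G=K\rtimes(B\times\langle t\rangle)$ is a metabelian group of the stated order. Since $C_G(t)=B\times\langle t\rangle$ acts faithfully on $K$, we have $Z(G)=1$.

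The involutions of $G$ are the distinct elements $t^k$ with $k\in K$. The graph $\Lambda_G$ is bipartite, and the neighbors of $\langle t^k\rangle$ are the atoms of $B^k$. So $\langle t^k\rangle$ and $\langle t^{k'}\rangle$ have a common neighbor if and only if $B^k\cap B^{k'}\ne1$, that is, if and only if some $b\ne0$ fixes $k-k'$.

Write $k-k'=(a,z)$. The condition says that $\beta(b,a)=0$ for some $b\ne0$. If $b_i\ne0$, this equation forces $a_j=0$ for all $j\ne i$. Conversely, if $a_j=0$ for all $j\ne i$, then the $i$th unit vector is a solution. Thus a common neighbor exists exactly when $a$ has at most one nonzero coordinate.

For $k=((1,\ldots,1),0)$ it follows that $d(\langle t\rangle,\langle t^k\rangle)=2n$. By Lemma~\ref{compare}, the distance between $t$ and $t^k$ is finite and at least $2n$ in both graphs.
\end{proof}

\end{document}
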